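\documentclass[11pt, a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The representation function of an asymptotic basis cannot be bounded by seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11B34, 11B13}
\keywords{Erd\H{o}s--Tur\'an conjecture, asymptotic basis, representation function}

\begin{abstract}
For a set $A$ of non-negative integers, let $r(n)$ count the ordered pairs of elements of $A$ with sum $n$. Erd\H{o}s and Tur\'an conjectured in 1941 that $r$ is unbounded if $r(n)>0$ for all large $n$. Under this hypothesis it was known that $r(n)\geq 6$ infinitely often. We settle the next case by proving that $r(n)\geq 8$ infinitely often, even if a set of integers of small positive density is left unrepresented. We also improve S\'andor's inequality between the upper and lower limits of $r$, and the density constant of Konstantoulas and Li--Zhang. The proofs rest on a fourth moment inequality for holomorphic functions, and require no computer calculation.
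\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $A$ be a subset of $\mathbb{N}_0=\{0,1,2,\dots\}$. Its \emph{representation function} is
\[
r(n)=\#\{(a,b)\in A\times A : a+b=n\},
\]
and $A$ is an \emph{asymptotic basis} (of order two) if $r(n)>0$ for all sufficiently large $n$. We write $\delta(A)$ for the upper asymptotic density of $\{n : r(n)=0\}$, so that $\delta(A)=0$ for an asymptotic basis.

The conjecture of Erd\H{o}s and Tur\'an \cite{ET} is that $\limsup r(n)=\infty$ for every asymptotic basis. Konstantoulas \cite{K} proved that $\limsup r(n)\geq 6$ whenever $\delta(A)<1/10$, and Li and Zhang \cite{LZ} recently replaced $1/10$ by $7/32$. Odd values of $r$ are negligible in these questions, so the next bound to aim for is $8$. Li and Zhang obtained it under the additional assumption that the set $\{n : r(n)=4\}$ has lower Abel density greater than $\frac{1}{16}+3\delta(A)$, and showed that their method cannot give it unconditionally. In a related direction, S\'andor \cite{S} proved that if $A$ is infinite and $L=\limsup r(n)$ is finite, then $\liminf r(n)\leq(\sqrt{L}-1)^2$.

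There is a separate line of work on sets which represent \emph{every} $n\geq 0$. For such sets, Grekos, Haddad, Helou and Pihko \cite{GHHP} showed that $r$ cannot be bounded by $5$, and Borwein, Choi and Chu \cite{BCC} that it cannot be bounded by $7$. These results are sometimes quoted for asymptotic bases, but they do not apply to them; see \cite[Section 1]{LZ}. The proofs are exhaustive computer searches over initial segments of $A$, and filling in the gaps of an asymptotic basis may increase its representation function.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A\subseteq\mathbb{N}_0$.

(i) If $\delta(A)<1/676$, then $r(n)\geq 8$ for infinitely many $n$. In particular, this holds for every asymptotic basis.

(ii) If $\delta(A)<41/169$, then $r(n)\geq 6$ for infinitely many $n$.

(iii) If $A$ is infinite and $L=\limsup r(n)$ is finite, then
\[
\liminf_{n\to\infty} r(n)\leq\left(\sqrt{L}-\sqrt{14/13}\right)^2 .
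\]
\end{theorem}

Part (i) shows that no $B_2[3]$ sequence, that is, no set in which each integer has at most three unordered representations, is an asymptotic basis. It also gives a computer-free proof of the theorem of Borwein, Choi and Chu. Parts (ii) and (iii) improve the results of \cite{LZ} and \cite{S}; note that $41/169=0.2426\ldots$, while $7/32=0.21875$. The Erd\H{o}s--Tur\'an conjecture itself remains open.

All three parts follow from one mean square estimate. Throughout the paper we put
\[
\kappa=\frac{14}{13}.
\]

\begin{theorem}\label{thm:meansquare}
For every $A\subseteq\mathbb{N}_0$ and every real $c\geq\kappa$,
\begin{equation}\label{eq:meansquare}
\limsup_{N\to\infty}\ \frac1N\sum_{n\leq N}\Big((r(n)-c)^2-\kappa\, r(n)\Big)\geq 0 .
\end{equation}
\end{theorem}

With $1$ in place of $\kappa$, this is what one gets by applying the Cauchy--Schwarz inequality to $|F|^2$ on a circle, where $F(z)=\sum_{a\in A}z^a$. That argument goes back to Erd\H{o}s and Fuchs \cite{EF}, and underlies \cite{S,K,LZ}. For Theorem \ref{thm:main}(i) one needs a constant larger than $(\sqrt6-\sqrt2)^2=1.0717\ldots$, and $\kappa=1.0769\ldots$ suffices.

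The gain comes from using many circles at once. For Cauchy--Schwarz to be nearly sharp on all of them, $|F|$ would have to be nearly constant on most of each circle, while growing like $(1-|z|)^{-1/4}$. A holomorphic function cannot behave in this way. To state this precisely, write $\av{f}=\frac1{2\pi}\int_0^{2\pi}f(t,\theta)\,d\theta$, which is a function of $t$.

\begin{theorem}\label{thm:analytic}
Let $G$ be holomorphic in the unit disc, and let
\begin{equation}\label{eq:U}
U(t,\theta)=\sqrt{t}\,\big|G(e^{-t/2+i\theta})\big|^2 .
\end{equation}
Suppose that $\av{U^2}$ is bounded for $0<t\leq 1$, and set
\[
\mu_T=\frac1T\int_{e^{-T}}^1\av{U}\,\frac{dt}{t},\qquad
\nu_T=\frac1T\int_{e^{-T}}^1\av{U^2}\,\frac{dt}{t}.
\]
Then $\liminf_{T\to\infty}(\nu_T-\kappa\mu_T^2)\geq 0$.
\end{theorem}

The principle that the modulus of a holomorphic function cannot approximate a power of the hyperbolic metric is the subject of Hedenmalm's work on hyperbolic zero packing \cite{He}. For our application everything depends on the size of the constant. We obtain it by comparing two pairings of the four factors in $|G|^4$, and combining the resulting identities with a sum of squares. This strategy is borrowed from the conformal bootstrap, as applied to hyperbolic surfaces by Kravchuk, Maz\'a\v{c} and Pal \cite{KMP} and by Bonifacio \cite{B}. No result from these papers is needed.

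In Section \ref{sect:pfmain} we deduce Theorems \ref{thm:main} and \ref{thm:meansquare} from Theorem \ref{thm:analytic}, which is proved in Section \ref{sect:pfanalytic}. Section \ref{sect:final} discusses the limits of the method.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:meansquare}}\label{sect:pfmain}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:meansquare}]
In each part we may suppose that $r$ is bounded. Since $|A\cap[0,N]|^2\leq\sum_{n\leq 2N}r(n)=O(N)$, the set $A$ has density zero. Now $r(n)$ is odd only if $n/2\in A$. So, as observed in \cite{LZ}, $r(n)$ is even outside a set of density zero.

(i) Suppose that $r(n)\leq 7$ for all large $n$. With $c=45/13$ we have
\[
(r-c)^2-\kappa r=(r-2)(r-6)-\frac{3}{169}.
\]
The product $(r-2)(r-6)$ equals $12$ when $r=0$, and is at most $0$ when $r\in\{2,4,6\}$. Hence (\ref{eq:meansquare}) gives $12\,\delta(A)\geq 3/169$, that is, $\delta(A)\geq 1/676$.

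(ii) Suppose that $r(n)\leq 5$ for all large $n$. With $c=32/13$ we have
\[
(r-c)^2-\kappa r=(r-2)(r-4)-\frac{328}{169}.
\]
In the same way we get $8\,\delta(A)\geq 328/169$, that is, $\delta(A)\geq 41/169$.

(iii) Let $\ell=\liminf r(n)$. There is nothing to prove if $\ell=0$. Otherwise $L\geq 8$ by (i), so $c=(L+\ell-\kappa)/2$ exceeds $\kappa$. For large $n$ we have $\ell\leq r(n)\leq L$, and hence
\[
(r(n)-c)^2-\kappa r(n)=(r(n)-\ell)(r(n)-L)+c^2-\ell L\leq c^2-\ell L .
\]
By (\ref{eq:meansquare}), $c\geq\sqrt{\ell L}$. This says that $(\sqrt L-\sqrt\ell)^2\geq\kappa$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meansquare}, assuming Theorem \ref{thm:analytic}]
Suppose that (\ref{eq:meansquare}) fails. Inside the brackets $\av{\cdot}$, functions of $z$ are evaluated at $z=e^{-t/2+i\theta}$.

\medskip\noindent
{\sc Step 1:} \emph{Passing to Abel means.}
For a sequence $h$ of polynomial growth, let
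\[
\mathbb{E}_t\, h=(1-e^{-t})\sum_{n\geq0}h(n)e^{-nt}
=(1-e^{-t})^2\sum_{N\geq 0}e^{-Nt}\sum_{n\leq N}h(n).
\]
This is an expectation with respect to a probability measure on $\mathbb{N}_0$. By the second expression and our assumption, there is an $\epsilon>0$ such that $\mathbb{E}_t\big((r-c)^2-\kappa r\big)\leq-\epsilon$ for all small $t$. Put $S=S(t)=\mathbb{E}_t\, r$. Then, for small $t$,
\begin{equation}\label{eq:variance}
\mathbb{E}_t (r-S)^2=\mathbb{E}_t(r-c)^2-(S-c)^2\leq\kappa S-(S-c)^2-\epsilon .
\end{equation}
Moreover $(r-c)^2-\kappa r\geq r^2/2-O(1)$, so $\mathbb{E}_t\, r^2$ and $S$ are bounded on $(0,1]$. Let $F(z)=\sum_{a\in A}z^a$, so that $F(z)^2=\sum r(n)z^n$. By Parseval's identity there is a constant $C$ such that, for $0<t\leq1$,
\begin{equation}\label{eq:Fmoments}
t\av{|F|^4}=t\sum_{n\geq 0} r(n)^2e^{-nt}\leq C^2,
\qquad
\sqrt t\av{|F|^2}=\sqrt t\,F(e^{-t})\geq\sqrt S .
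\end{equation}
The second relation uses that the coefficients of $F$ are $0$ or $1$, and that $t\geq 1-e^{-t}$.

\medskip\noindent
{\sc Step 2:} \emph{Removing the peak at $z=1$.}
Fix $\rho\in(0,1)$, to be chosen later, and let
\[
B(z)=\frac{\rho-z}{1-\rho z},\qquad
w(z)=\frac{1+B(z)}{2}=\frac{(1+\rho)(1-z)}{2(1-\rho z)} .
\]
In the unit disc we have $|B|\leq 1$, $|w|\leq1$ and $|w(z)/(1-z)|\leq 1/(1-\rho)$. Since $\av{B}=\rho$,
\[
\av{|1-w|^2}=\tfrac14\big(1-2\rho+\av{|B|^2}\big)\leq\tfrac12(1-\rho).
\]
Put $G=wF$ and define $U$ by (\ref{eq:U}). Then $\av{U^2}\leq C^2$, so Theorem \ref{thm:analytic} applies. As $1-|w|^2\leq 2|1-w|$, the Cauchy--Schwarz inequality and (\ref{eq:Fmoments}) give
\begin{equation}\label{eq:Ulower}
\av{U}\geq\sqrt S-C\sqrt{2(1-\rho)} .
\end{equation}
Next, for each fixed $t$ we may write
\[
G(z)^2=w(z)^2\sum_{n\geq0}(r(n)-S)z^n+S\,\frac{w(z)^2}{1-z}.
\]
The last term is bounded uniformly in $t$ and $z$. By the triangle inequality in $L^2$, Parseval's identity and (\ref{eq:variance}), it follows that, as $t\to0$,
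\begin{equation}\label{eq:Uupper}
\av{U^2}\leq\mathbb{E}_t(r-S)^2+o(1)\leq\kappa S-(S-c)^2-\epsilon+o(1).
\end{equation}

\medskip\noindent
{\sc Step 3:} \emph{Averaging over $t$.}
Since $c\geq\kappa$, we have
\[
\big(2\kappa\sqrt{cS}-\kappa c\big)-\big(\kappa S-(S-c)^2\big)
=\big(\sqrt S-\sqrt c\big)^2\Big(\big(\sqrt S+\sqrt c\big)^2-\kappa\Big)\geq0 .
\]
Combine this with (\ref{eq:Ulower}) and (\ref{eq:Uupper}), and choose $\rho$ close enough to $1$. We find that
\[
\av{U^2}\leq 2\kappa\sqrt c\av{U}-\kappa c-\epsilon/2
\]
for all small $t$. Therefore
\[
\nu_T\leq 2\kappa\sqrt c\,\mu_T-\kappa c-\epsilon/2+O(1/T)\leq\kappa\mu_T^2-\epsilon/2+O(1/T),
\]
which contradicts Theorem \ref{thm:analytic}.
\end{proof}

\section{Proof of Theorem \ref{thm:analytic}}\label{sect:pfanalytic}

Choose a sequence $T_j\to\infty$ along which $\nu_T-\kappa\mu_T^2$ tends to its lower limit, and fix a non-principal ultrafilter $\omega$ on the indices $j$. For a bounded continuous function $\varphi:(0,1]\to\mathbb{C}$, define
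\[
\mathcal{M}\varphi=\lim_{j\to\omega}\frac1{T_j}\int_{e^{-T_j}}^1\varphi(t)\,\frac{dt}t .
\]
Then $\mathcal{M}$ is a positive linear functional, $\mathcal{M}1=1$, and
\begin{equation}\label{eq:invariance}
\mathcal{M}(t\varphi')=0\quad\text{whenever $\varphi$ and $t\varphi'$ are bounded and continuous.}
\end{equation}
Put $\mu=\mathcal{M}\av{U}$. We must show that $\mathcal{M}\av{U^2}\geq\kappa\mu^2$.

Write $G(z)=\sum_{a\geq0} g_az^a$ and $G_k(t,\theta)=\sum_{a\geq0}a^kg_ae^{-at/2+ia\theta}$.

\begin{lemma}\label{lem:cauchy}
For each $k\geq0$, the function $t^{4k+1}\av{|G_k|^4}$ is bounded on $(0,1]$.
\end{lemma}

\begin{proof}
For $k=0$ this is the hypothesis, and by continuity it extends to $0<t\leq 3/2$. In general, $(-1)^kG_k$ is the $k$th derivative of $s\mapsto G(e^{-s})$ at $s=t/2-i\theta$. Apply Cauchy's formula on the circle of radius $t/4$ about this point, and then Minkowski's inequality in $L^4(d\theta)$.
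\end{proof}

We shall use the differential operators
\[
D=2t\,\frac{\partial}{\partial t},\qquad \Theta=t\,\frac{\partial}{\partial\theta},
\]
which satisfy
\begin{equation}\label{eq:commute}
D\Theta=\Theta(D+2).
\end{equation}
Let $\mathcal{V}$ be the real vector space spanned by the constant $1$ and the functions $D^p\Theta^qU$, for $p,q\geq0$. By (\ref{eq:commute}) it is closed under $D$ and $\Theta$. Each $D^p\Theta^qU$ is a linear combination of functions $t^{k+l+1/2}G_k\overline{G_l}$. So Lemma \ref{lem:cauchy} and H\"older's inequality show that $\av{f^2}$ is bounded for every $f\in\mathcal{V}$. We may therefore define a positive semidefinite inner product on $\mathcal{V}$ by
\[
(f_1,f_2)=\mathcal{M}\av{f_1f_2},\qquad \|f\|^2=(f,f).
\]
Both $D$ and $\Theta$ are skew-symmetric for this inner product. For $D$ this follows from (\ref{eq:invariance}) with $\varphi=\av{f_1f_2}$, and for $\Theta$ from integration by parts in $\theta$. Set
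\[
W=U-\mu,\qquad m_{pq}=\|D^p\Theta^qW\|^2 .
\]
Thus $m_{00}=\|U\|^2-\mu^2$, while $m_{pq}=\|D^p\Theta^qU\|^2$ if $p+q>0$. The fact that $U/\sqrt t$ is the squared modulus of a holomorphic function forces linear relations among these numbers.

\begin{lemma}\label{lem:crossing}
We have
\begin{align}
\|U\|^2&=m_{10}+m_{01},\label{eq:R1}\\
m_{20}-m_{02}&=5m_{10}-9m_{01},\label{eq:R2}\\
m_{30}+m_{03}&=55m_{02}+61m_{10}-270m_{01},\label{eq:R3}\\
m_{21}+m_{12}&=26m_{11}+5m_{02}-45m_{01}.\label{eq:R4}
\end{align}
\end{lemma}

\begin{proof}
{\sc Step 1:} \emph{A symmetric functional.}
Below, $\sum^*$ denotes a sum over all quadruples $(a,b,a',b')$ of non-negative integers with $a+b=a'+b'$. For such a quadruple, put
\[
n=a+b,\qquad \alpha=\frac{a-a'}{n},\qquad \beta=\frac{a-b'}{n},\qquad
\gamma=g_a\,g_b\,\overline{g_{a'}}\,\overline{g_{b'}},
\]
with $\alpha=\beta=0$ if $n=0$. For a polynomial $f(\alpha,\beta)$ and an integer $k\geq\deg f$, let
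\[
J_k f(t)=t\,{\sum}^*\,\gamma\, f(\alpha,\beta)\,\frac{(nt)^k}{k!}\,e^{-nt}.
\]
The series converges absolutely, and locally uniformly in $t>0$. Since $n^kf(\alpha,\beta)$ is a homogeneous polynomial of degree $k$ in $a,b,a',b'$, the function $J_kf$ is a linear combination of terms
\[
t^{k+1}\av{G_{k_1}G_{k_2}\overline{G_{k_3}}\,\overline{G_{k_4}}},\qquad k_1+k_2+k_3+k_4=k.
\]
It is therefore bounded, by Lemma \ref{lem:cauchy}. Termwise differentiation gives
\[
t\,(J_kf)'=(k+1)(J_kf-J_{k+1}f).
\]
By (\ref{eq:invariance}), the number $\Lambda(f)=\mathcal{M}(J_kf)$ is thus independent of $k\geq\deg f$, and $\Lambda$ is a linear functional on polynomials. Interchanging $a'$ and $b'$ fixes $n$ and $\gamma$, and interchanges $\alpha$ and $\beta$. Hence
\begin{equation}\label{eq:symmetry}
\Lambda(\alpha^k\beta^l)=\Lambda(\alpha^l\beta^k)\qquad(k,l\geq0).
\end{equation}

\medskip\noindent
{\sc Step 2:} \emph{Expressing the norms through $\Lambda$.}
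Fix $p,q\geq0$. We have
\[
\Theta^qU=\sum_{a,a'\geq 0}g_a\overline{g_{a'}}\,\big(i(a-a')\big)^q\,t^{q+1/2}e^{-(a+a')t/2}e^{i(a-a')\theta}.
\]
Apply $D^p$, square, and average over $\theta$. The surviving terms are those with $b-b'=-(a-a')$, and for these $a+a'=n(1+\beta)$ and $b+b'=n(1-\beta)$. Put $\psi_\beta(\tau)=\tau^{q+1/2}e^{-(1+\beta)\tau/2}$, and let $D$ act on functions of $\tau$ as $2\tau\,d/d\tau$. Then
\[
\av{(D^p\Theta^qU)^2}=t\,{\sum}^*\,\gamma\,\Psi(\alpha,\beta,nt),\qquad
\Psi(\alpha,\beta,\tau)=\frac{\alpha^{2q}}{\tau}\,D^p\psi_\beta(\tau)\,D^p\psi_{-\beta}(\tau),
\]
where $\Psi$ is extended to $\tau=0$ by continuity. Each factor of $\alpha$ or $\beta$ in $\Psi$ is accompanied by a factor of $\tau$. So $\Psi$ is a finite sum $\sum_k f_k(\alpha,\beta)\tau^ke^{-\tau}/k!$, where $f_k$ is a polynomial of degree at most $k$. Consequently $\av{(D^p\Theta^qU)^2}=\sum_kJ_kf_k$, and
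\begin{equation}\label{eq:kernel}
\|D^p\Theta^qU\|^2=\Lambda(K_{pq}),\qquad\text{where}\quad
K_{pq}=\sum_kf_k=\int_0^\infty\Psi(\alpha,\beta,\tau)\,d\tau .
\end{equation}

\medskip\noindent
{\sc Step 3:} \emph{Computing the polynomials $K_{pq}$.}
It suffices to consider $|\beta|<1$. Let $\phi_N(x)=(\cosh x+\beta\sinh x)^{-N}$. Then
\[
\int_0^\infty\psi_\beta(e^{2x}\tau)\,\psi_{-\beta}(\tau)\,\frac{d\tau}\tau
=\int_0^\infty\psi_\beta(e^{x}\tau)\,\psi_{-\beta}(e^{-x}\tau)\,\frac{d\tau}\tau
=(2q)!\,\phi_{2q+1}(x).
\]
Differentiating $2p$ times at $x=0$, and integrating by parts $p$ times, we obtain
\[
K_{pq}=(-1)^p\,(2q)!\,\alpha^{2q}\,\phi_{2q+1}^{(2p)}(0).
\]
These derivatives are determined by $\phi_N(0)=1$ and
\[
\phi_N''=N^2\phi_N-N(N+1)(1-\beta^2)\,\phi_{N+2}.
\]
The outcome is $K_{00}=1$ and
\begin{align*}
K_{10}&=1-2\beta^2, & K_{01}&=2\alpha^2,\\
K_{20}&=5-28\beta^2+24\beta^4, & K_{02}&=24\alpha^4,\\
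K_{30}&=61-662\beta^2+1320\beta^4-720\beta^6, & K_{03}&=720\alpha^6,\\
K_{21}&=66\alpha^2-624\alpha^2\beta^2+720\alpha^2\beta^4, & K_{12}&=120\alpha^4-720\alpha^4\beta^2,\\
K_{11}&=6\alpha^2-24\alpha^2\beta^2. &&
\end{align*}
From this list,
\begin{align*}
K_{10}+K_{01}-K_{00}&=2(\alpha^2-\beta^2),\\
K_{20}-K_{02}-5K_{10}+9K_{01}&=18(\alpha^2-\beta^2)-24(\alpha^4-\beta^4),\\
K_{30}+K_{03}-55K_{02}-61K_{10}+270K_{01}&=540(\alpha^2-\beta^2)-1320(\alpha^4-\beta^4)+720(\alpha^6-\beta^6),\\
K_{21}+K_{12}-26K_{11}-5K_{02}+45K_{01}&=720(\alpha^2\beta^4-\alpha^4\beta^2).
\end{align*}
By (\ref{eq:symmetry}), $\Lambda$ vanishes on all four right-hand sides. The lemma now follows from (\ref{eq:kernel}).
\end{proof}

\begin{lemma}\label{lem:squares}
Let
\[
Z=(D^2-D+12)W+\Theta^2W,\qquad Y=\left(D^2-5D+\tfrac{43}{2}\right)\Theta W+\Theta^3W .
\]
Then
\begin{equation}\label{eq:sos}
12\|Z\|^2+\|DZ\|^2+\|Y\|^2=1728\,m_{00}-126\,m_{10}-\tfrac{527}{4}\,m_{01}.
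\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is skew-symmetric, every $f\in\mathcal{V}$ satisfies $(f,D^{2p+1}f)=0$ and $(f,D^{2p}f)=(-1)^p\|D^pf\|^2$. In particular, for real $u$ and $v$,
\begin{equation}\label{eq:diagonal}
\|(D^2-uD+v)f\|^2=\|D^2f\|^2+(u^2-2v)\|Df\|^2+v^2\|f\|^2 .
\end{equation}
To handle the cross terms, let $P$ and $R$ be real polynomials, and put $V=\Theta^{q+1}W$. By (\ref{eq:commute}) we have $R(D)\Theta=\Theta R(D+2)$ and $\Theta P(D)=P(D-2)\Theta$. Hence
\begin{equation}\label{eq:cross}
\begin{split}
\big(P(D)\Theta^qW,\ R(D)\Theta^{q+2}W\big)
&=-\big(P(D-2)V,\ R(D+2)V\big)\\
&=-\big(V,\ P(-D-2)R(D+2)V\big).
\end{split}
\end{equation}
For $Z$, $DZ$ and $Y$ we have $q=0,0,1$ respectively, and the operator $P(-D-2)R(D+2)$ equals
\[
D^2+5D+18,\qquad -(D^4+9D^3+42D^2+92D+72),\qquad D^2+9D+\tfrac{71}2 .
\]
Thus (\ref{eq:diagonal}) and (\ref{eq:cross}) give
\begin{align*}
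\|Z\|^2&=(m_{20}-23m_{10}+144m_{00})+m_{02}+(2m_{11}-36m_{01}),\\
\|DZ\|^2&=(m_{30}-23m_{20}+144m_{10})+m_{12}+(2m_{21}-84m_{11}+144m_{01}),\\
\|Y\|^2&=\left(m_{21}-18m_{11}+\tfrac{1849}{4}m_{01}\right)+m_{03}+(2m_{12}-71m_{02}).
\end{align*}
The left-hand side of (\ref{eq:sos}) is therefore
\[
(m_{30}+m_{03})+3(m_{21}+m_{12})-11m_{20}-78m_{11}-59m_{02}-132m_{10}+\tfrac{697}{4}m_{01}+1728m_{00}.
\]
By (\ref{eq:R3}) and (\ref{eq:R4}), this equals
\[
-11(m_{20}-m_{02})-71m_{10}-\tfrac{923}{4}m_{01}+1728m_{00},
\]
and (\ref{eq:R2}) turns it into the right-hand side of (\ref{eq:sos}).
\end{proof}

We can now finish the proof of Theorem \ref{thm:analytic}. The left-hand side of (\ref{eq:sos}) is non-negative, and $527/4>126$. Together with (\ref{eq:R1}), this yields
\[
\|U\|^2=m_{10}+m_{01}\leq\frac{1728}{126}\,m_{00}\leq 14\,m_{00}=14\big(\|U\|^2-\mu^2\big).
\]
Hence $\mathcal{M}\av{U^2}=\|U\|^2\geq\frac{14}{13}\mu^2$. \qed

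\section{Final remarks}\label{sect:final}

The analogue of Theorem \ref{thm:meansquare} fails in finite cyclic groups. Let $A\subseteq\mathbb{Z}_m$ be a Singer difference set of size $k$, so that $m=k^2-k+1$. Every non-trivial Fourier coefficient of $A$ has modulus $\sqrt{k-1}$. So $r$ has mean $k^2/m$ and variance $(m-1)(k-1)^2/m^2$, and both tend to $1$. With $c=\kappa$, the mean of $(r-c)^2-\kappa r$ tends to $-12/169$. Our improvement on the constant $1$ depends on an infinite set having to satisfy the hypotheses at all large scales simultaneously.

The value $14/13$ is not optimal, since the last display of Section \ref{sect:pfanalytic} already gives $96/89$. We used only derivatives of order at most three, and (\ref{eq:symmetry}) supplies relations of every order.

\begin{question}
What is the largest constant which can replace $\kappa$ in Theorem \ref{thm:analytic}? Is a larger constant admissible in (\ref{eq:meansquare}), at least when $c$ is large?
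\end{question}

Any increase would improve the constants in all three parts of Theorem \ref{thm:main}. However, to show in this way that $\limsup r(n)\geq10$ for every asymptotic basis, one would need a constant exceeding $(\sqrt8-\sqrt2)^2=2$. Heuristically this is impossible: for a random set with about $C\sqrt N$ elements up to $N$, the number $r(n)/2$ is approximately Poisson distributed, so the variance of $r$ is twice its mean. We therefore expect the next case of the conjecture to require information beyond the second moment of $r$.

\begin{question}
Does every asymptotic basis of order two satisfy $r(n)\geq10$ for infinitely many $n$?
\end{question}

\end{document}
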